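# A short proof of the domination principle for integro-differential equations with non-dominated measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Saplaouras's domination principle for nonlocal parabolic equations directly from Alexandrov's theorem, without semijets or a Jensen–Ishii lemma. We then give a short proof of its main application, comparison for Hamilton–Jacobi–Bellman (HJB) equations whose solutions have growth $|x|^p$ and whose Lévy measures have only uniformly integrable $p$-th moments at infinity. The required Young function is an explicit series. Continuity of the initial data and two assumptions on the jump coefficients turn out to be unnecessary.

## 1. Introduction

**Known results.** A domination principle says that a positive linear combination of subsolutions stays nonpositive if it is nonpositive initially. Such principles are due to Peng [P, Appendix C] for local equations and to Hu and Peng [HP] for nonlocal ones. Hollender [H, Theorem 2.22] treated solutions of growth $|x|^p$, using a penalty $|x|^q$ with $q>p$ and $q\ge2$.

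Saplaouras [S, Theorem 2.5] replaced this penalty by $\Upsilon(|x|^p)$, where $\Upsilon$ is a Young function: convex, nondecreasing, superlinear, and zero at $0$. He deduced HJB comparison without any moment beyond the $p$-th [S, Corollary 2.13].

The proof in [S], the only one I know in this generality, rests on Hollender's nonlocal parabolic maximum principle and his theory of sup-convolved equations (Corollary 2.19, Lemma 1.12 and Remark 2.20 of [H], as cited in [S]). Nonlocal maximum principles of this kind go back to Jakobsen–Karlsen [JK] and Barles–Imbert [BI]. Della Corte, Fuchs, Kraaij and Nendel [D1, D2] prove comparison for two functions under different hypotheses, using test functions and couplings.

**What is new.**

1. *A direct proof of the domination principle* (Sections 3 and 4). Its hypothesis concerns functions that are already semiconvex in space, and it applies at every maximum point. So we only have to regularize in time and accept whichever maximum point appears in the limit. An elementary smoothing lemma lets us test the original equations with the regularized functions themselves. We need no theorem on sums, no equivalence of definitions of viscosity solution, and no equation for the sup-convolutions.
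2. *An explicit Young function.* The series $s+\sum_n(s-s^{1-\epsilon_n})$ replaces the multistage construction in [S, Proposition 3.5 and Lemma 3.6].
3. *One estimate for the jump terms.* Inequality (15) controls both the large jumps and the jumps inside the nonlinearity. It also removes two hypotheses of [S].

**Credit and prerequisites.** The scheme of penalization, sup-convolution and perturbation is classical [J, CIL]. Lemma 2 is a form of Jensen's lemma, and is proved here. Global Jensen perturbations and smooth squeezed test functions are also used in [D1]. Lemma 3 is in the spirit of pointwise evaluation at contact points [CS]. The idea of using a submultiplicative de la Vallée Poussin function comes from [S].

Beyond elementary analysis we use only **Alexandrov's theorem** [CIL, Theorem A.2]: *a locally semiconvex function on an open subset of $\mathbb R^N$ has a second-order Taylor expansion at almost every point.*

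## 2. The theorem

Fix $p,T>0$. For functions on $\mathbb R^d$ or $[0,T]\times\mathbb R^d$, put $\|u\|_p=\sup |u|/(1+|x|^p)$. A subscript $p$ on a function space means that this norm is finite. The symbols $D,D^2$ denote spatial derivatives.

Consider an operator $G(t,x,r,q,X,\psi)$, where $0<t<T$, $x,q\in\mathbb R^d$, $r\in\mathbb R$, $X$ is a symmetric matrix and $\psi\in C^2_p(\mathbb R^d)$. Following [S, Assumption 2.2], call $G$ *admissible* if it comes with real-valued operators $G^\kappa(t,x,r,q,X,w,\psi)$, $0<\kappa<1$, defined for semicontinuous $w$ with $\|w\|_p<\infty$ and for $\psi\in C^2(\mathbb R^d)$, such that:

- **(A1)** $G^\kappa(\dots,\psi,\psi)=G(\dots,\psi)$ for $\psi\in C^2_p$.
- **(A2)** $G^\kappa(t,x,r,q,X,w,\psi)\ge G^\kappa(t,x,r,q,X',w',\psi')$ if $X\le X'$ and both $w-w'$ and $\psi-\psi'$ have global maxima at $x$.
- **(A3)** Adding constants to $w$ and $\psi$ does not change $G^\kappa$.
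- **(A4)** $G^\kappa$ is continuous along sequences for which $(t,x,r,q,X)$ converges, $\psi_n\to\psi$ in $C^2_{\rm loc}$, and $w_n\to w\in C_p$ locally uniformly with $\sup_n\|w_n\|_p<\infty$.
- **(A5)** $G^\kappa$ is nondecreasing in $r$.

A function $u\in \mathrm{USC}_p([0,T]\times\mathbb R^d)$ is a *subsolution for $G$* if
$$\partial_tU+G(t,x,u,DU,D^2U,U(t,\cdot))\le0\quad\text{at }(t,x)$$
whenever $U\in C^2_p$ and $u-U$ has a global maximum at $(t,x)$ with $0<t<T$.

### The regularity condition

Let $u_1,\dots,u_k\in\mathrm{USC}_p$ and $\beta_1,\dots,\beta_k>0$. Put $P=p\vee2$, and fix a smooth even function $\varphi$ with
$$2^{2-P}(|x|^2\vee|x|^P)\le\varphi(x)\le |x|^2\vee|x|^P .$$
Define
$$u_i^\varepsilon(t,x)=\sup_y\{u_i(t,y)-\varphi(x-y)/\varepsilon\},$$
$$N_i(x)=\{y:\varphi(x-y)\le\varepsilon\,2^{3P}\|u_i\|_p(1+\varphi(x))\}.$$

Let $V\in C^2(\mathbb R^d)$ be nonnegative with $V(x)/|x|^p\to\infty$ as $|x|\to\infty$, and let $h$ be a function with $D^2V\le hI$. The choice in [S] is
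$$V(x)=\Upsilon(|x|^p),\qquad h(x)=c\,\big(\Upsilon''(|x|^p)|x|^{2p-2}+\Upsilon'(|x|^p)|x|^{p-2}\big). \tag{1}$$
Here $c$ is a constant that makes $h$ a Hessian bound; $c=p\vee p^2$ gives $|D^2V|\le h$ in operator norm.

For positive parameters $\delta,\mu,\gamma,\lambda,\varepsilon$ and $x=(x_1,\dots,x_k)\in\mathbb R^{kd}$, set $Q(x)=\sum_{i<j}|x_i-x_j|^2$ and
$$\Psi(t,x)=\frac{\delta}{T-t}+\lambda Q(x)+\gamma e^{\mu t}\sum_iV(x_i),\qquad \Phi(t,x)=\sum_i\beta_iu_i^\varepsilon(t,x_i)-\Psi(t,x).$$

A *configuration* consists of a maximum point $(\bar t,\bar x)$ of $\Phi$ on $O=(0,T)\times\mathbb R^{kd}$ with $\Phi(\bar t,\bar x)\ge0$, and symmetric matrices $X_i$ such that
$$\sum_i\beta_i\,\xi_i^TX_i\xi_i\le4\lambda Q(\xi)+\gamma e^{\mu\bar t}\sum_ih(\bar x_i)|\xi_i|^2\qquad(\xi\in\mathbb R^{kd}). \tag{2}$$
For a configuration, let $\psi_i=\beta_i^{-1}\Psi(\bar t,\bar x_1,\dots,\bar x_{i-1},\cdot,\bar x_{i+1},\dots,\bar x_k)$ and
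$$S^\kappa=-\sum_i\beta_i\inf_{y\in N_i(\bar x_i)}G_i^\kappa\big(\bar t,y,u_i^\varepsilon(\bar t,\bar x_i),D\psi_i(\bar x_i),X_i,\,u_i^\varepsilon(\bar t,\cdot+\bar x_i-y),\,\psi_i(\cdot+\bar x_i-y)\big).$$
These infima are the "smudged operators" of [H, S]. The regularity condition [S, Definition 2.4] is the following.

**(R)** There is $\bar C>0$ such that, for fixed $\delta,\mu$ and any family of configurations indexed by $(\gamma,\lambda,\varepsilon)$,
$$S^\kappa\le\bar C\lambda Q(\bar x)+\bar C\gamma e^{\mu\bar t}\Big(1+\sum_iV(\bar x_i)\Big)+\varrho,
\qquad
\limsup_{\gamma\downarrow0}\limsup_{\lambda\to\infty}\limsup_{\varepsilon\downarrow0}\limsup_{\kappa\downarrow0}\varrho\le0 .$$

**Theorem 1 (domination principle).** *Let $u_i$ be a subsolution for an admissible operator $G_i$, $1\le i\le k$, and assume (R). If $\sum_i\beta_iu_i(0,\cdot)\le0$, then $\sum_i\beta_iu_i\le0$ on $(0,T)\times\mathbb R^d$.*

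With the choice (1), this is [S, Theorem 2.5] without the assumption that each $u_i(0,\cdot)$ is continuous.

**A misprint.** The factors $\beta_i$ in (2) are not printed in [S]. This makes no difference when all $\beta_i=1$, but in general they are necessary. Take $d=1$, $p=2$, $\Upsilon(s)=s^2$, $\beta=(1,2)$, $G_1=-2X$ and $G_2=-X$. Then $S^\kappa=2(X_1+X_2)$, so the unweighted version of (2), with $\xi=(1,1)$, gives the estimate in (R). Yet the solutions $u_1=x^2+4t$ and $u_2=-x^2/2-t$ satisfy $u_1+2u_2=2t$.

## 3. Two lemmas

**Lemma 2 (Jensen).** *Let $F$ be locally semiconvex on an open set $O\subset\mathbb R^N$, with a global maximum at $\hat z$. Let $Z$ be a null set and $\eta>0$. Then for some $\zeta\in B(\hat z,\eta)$, the function $F_\zeta=F-\eta|\cdot-\zeta|^2$ has a global maximum at a point $z\notin Z$. In particular, $F(z)\ge F(\hat z)-\eta^3$.*

*Proof.* Choose $r<\eta$ such that $F$ is semiconvex on $B(\hat z,10r)\subset O$, and let $\zeta\in B(\hat z,r)$. Outside $B(\zeta,r)$ we have $F_\zeta<F_\zeta(\hat z)$. So $F_\zeta$ attains its maximum, and does so only in $B(\hat z,2r)$.

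Let $z_j$ maximize $F_{\zeta_j}$ for $j=1,2$, and put $g_j=F_{\zeta_j}(z_j)-F_{\zeta_j}\ge0$. Semiconvexity gives
$$0\le g_j(z_j+\xi)\le g_j(z_j+\xi)+g_j(z_j-\xi)\le C|\xi|^2\qquad(|\xi|\le8r).$$
Hence $|g_1-g_2|\le4C\rho^2$ on $B(z_1,\rho)$ whenever $|z_1-z_2|<\rho<4r$. But $g_1-g_2$ is affine with gradient $2\eta(\zeta_2-\zeta_1)$. Therefore $\eta|\zeta_1-\zeta_2|\le2C|z_1-z_2|$.

Thus a Lipschitz map sends the set of all maximizers onto $B(\hat z,r)$. That set is therefore not contained in a null set. ∎

The next lemma says that a test function needs a second-order expansion only at the contact point.

**Lemma 3.** *Let $u$ be a subsolution for an admissible $G$. Let $U\in C(\mathbb R^{1+d})$ have finite $\|\cdot\|_p$ norm on $[0,T]\times\mathbb R^d$ and a second-order expansion at $z=(t,x)$, where $0<t<T$. Suppose that $u-U$ has a global maximum at $z$, and that $U(t,\cdot)-\psi$ has a global maximum at $x$, where $\psi\in C^2(\mathbb R^d)$. Then for every $\kappa$,*
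$$\partial_tU(z)+G^\kappa\big(t,x,u(z),D\psi(x),D^2U(z),U(t,\cdot),\psi\big)\le0 .$$

*Proof.* Let $\Pi$ be the second-order Taylor polynomial of $U$ at $z$, and put $\chi=|\cdot-z|^2/(1+|\cdot-z|^2)$. Then $U=\Pi+\chi g$, where $g$ is *continuous* and $g(z)=0$.

By a partition of unity, choose a smooth $g_\eta$ with $g\le g_\eta\le g+\eta$. The smooth function $U_\eta=\Pi+\chi g_\eta$ satisfies
$$U\le U_\eta\le U+\eta\chi .$$
So $U_\eta\in C^2_p$, the function $u-U_\eta$ has a global maximum at $z$, and $U_\eta(t,\cdot)-\psi-\eta\chi(t,\cdot)$ has a global maximum at $x$. At $z$ we have
$$\partial_tU_\eta=\partial_tU,\qquad DU_\eta=DU=D\psi(x),\qquad D^2U_\eta=D^2U+2g_\eta(z)I .$$
The definition of subsolution, (A1) and (A2) now give
$$\partial_tU(z)+G^\kappa\big(t,x,u(z),D\psi(x),D^2U(z)+2g_\eta(z)I,\;U_\eta(t,\cdot),\;\psi+\eta\chi(t,\cdot)\big)\le0 .$$
Let $\eta\downarrow0$ and use (A4). ∎

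## 4. Proof of Theorem 1

Steps 1 and 2 hold for arbitrary $u_i\in\mathrm{USC}_p$ and will be reused in Section 5.

**Step 1: regularization.** For $(t,x)\in\mathbb R^{1+d}$ and $n\ge1$, put
$$U_i^n(t,x)=\sup_{s\in[0,T],\,y\in\mathbb R^d}\big\{u_i(s,y)-\varphi(x-y)/\varepsilon-n(t-s)^2\big\}.$$
We have $|y|^p\le2^p(|x|^p+|x-y|^p)$ and $|\xi|^p\le1+2^{P-2}\varphi(\xi)$. So for all small $\varepsilon$, which we assume from now on,
$$u_i(s,y)-\frac{\varphi(x-y)}{2\varepsilon}\le2^{p+1}\|u_i\|_p(1+|x|^p). \tag{3}$$
Hence the supremum is attained, and $U_i^n$ is at most the right side of (3). For $t\in[0,T]$ we have $u_i\le u_i^\varepsilon\le U_i^n$, so every maximizer $(s,y)$ satisfies
$$\frac{\varphi(x-y)}{2\varepsilon}+n(t-s)^2\le2^{p+2}\|u_i\|_p(1+|x|^p)\le2^{3P-1}\|u_i\|_p(1+\varphi(x)). \tag{4}$$
In particular, $y\in N_i(x)$. The same holds for the maximizers defining $u_i^\varepsilon$. By (4) and upper semicontinuity, on $[0,T]\times\mathbb R^d$ we have $U_i^n\downarrow u_i^\varepsilon$ as $n\to\infty$, and $u_i^\varepsilon\downarrow u_i$ as $\varepsilon\downarrow0$.

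For bounded $(t,x)$, only a bounded set of $y$ matters in the supremum. So $U_i^n$ is locally a supremum of smooth functions with uniformly bounded first and second derivatives, and is therefore locally semiconvex. For the same reason, with $\varepsilon$ fixed, the functions $U_i^n(t,\cdot)$ are locally Lipschitz and locally semiconvex uniformly in $n$ and $t\in[0,T]$.

**Step 2: the penalty.** Fix $\delta,\mu,\gamma$ and put $\Phi_n=\sum_i\beta_iU_i^n(t,x_i)-\Psi$. By (3),
$$\Phi\le\Phi_n\le\sum_i\big(C(1+|x_i|^p)-\gamma V(x_i)\big)-\frac{\delta}{T-t}\qquad(0\le t<T).$$
So all the sets $\{\Phi_n\ge0\}$ lie in one compact set $K\subset[0,T)\times\mathbb R^{kd}$, independent of $\lambda,\varepsilon,n$.

The number $M(\lambda,\varepsilon)=\sup_O\Phi^+$ is bounded and monotone in each variable, so $\lim_{\lambda\to\infty}\lim_{\varepsilon\downarrow0}M$ exists. Every configuration satisfies $\frac\lambda2Q(\bar x)\le M(\lambda/2,\varepsilon)-M(\lambda,\varepsilon)$. Therefore
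$$\lim_{\lambda\to\infty}\limsup_{\varepsilon\downarrow0}\lambda Q(\bar x)=0. \tag{5}$$

**Step 3: the initial time.** Suppose that $\sum_i\beta_iu_i(t_0,x_0)>0$ for some $x_0$ and $0<t_0<T$. Take $\mu=\bar C$. Fix $\delta$ so small that $\Phi(t_0,x_0,\dots,x_0)>0$ for all small $\gamma$ and all $\lambda,\varepsilon$. Fix such a $\gamma$.

The compact sets $\{x:\Phi_n(0,x)\ge0\}$ decrease as $n,\lambda,1/\varepsilon$ increase. A point in all of them would satisfy
$$\sum_i\beta_iu_i(0,x_i)\ge\delta/T+\lambda Q(x)\quad\text{for every }\lambda.$$
This forces $x_1=\dots=x_k$ and contradicts the initial condition. So these sets are empty once $n,\lambda,1/\varepsilon$ are large. Fix such $\lambda$ and $\varepsilon$. For large $n$, the function $\Phi_n$ then attains its maximum at a point of $K\cap O$.

**Step 4: a configuration.** By Alexandrov's theorem and Fubini, for almost every $(t,x)\in O$ each $U_i^n$ has a second-order expansion at $(t,x_i)$. Lemma 2 with $\eta=1/n$ gives such a point $z_n=(t_n,x^n)$ that maximizes
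$$\sum_i\beta_iU_i^n(t,x_i)-\Psi_n(t,x)\quad\text{on }O,\qquad\text{where }\Psi_n=\Psi+\tfrac1n|\cdot-\zeta_n|^2 .$$
The $\zeta_n$ are bounded, so $\Psi_n\to\Psi$ in $C^2_{\rm loc}$. Moreover,
$$\Phi_n(z_n)\ge\sup_O\Phi-n^{-3}, \tag{6}$$
so $z_n\in K$ for large $n$. With $X_i^n=D^2U_i^n(t_n,x_i^n)$, maximality gives
$$\sum_i\beta_i\partial_tU_i^n(t_n,x_i^n)=\partial_t\Psi_n(z_n),\qquad \operatorname{diag}(\beta_iX_i^n)\le D^2\Psi_n(z_n). \tag{7}$$
The $X_i^n$ are bounded above by (7) and below by uniform semiconvexity.

Let $(s_i^n,y_i^n)$ attain the supremum defining $U_i^n(t_n,x_i^n)$. By (4) and Arzelà–Ascoli, along a subsequence
$$z_n\to(\bar t,\bar x)\in K,\quad X_i^n\to X_i,\quad s_i^n\to\bar t,\quad y_i^n\to y_i\in N_i(\bar x_i),\quad U_i^n(t_n,\cdot)\to w_i,$$
the last convergence being locally uniform.

Since $U_i^n\le U_i^m$ for $n\ge m$, we have $w_i\le U_i^m(\bar t,\cdot)$ for every $m$. Hence $w_i\le u_i^\varepsilon(\bar t,\cdot)$. Now (6) gives
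$$\Phi(\bar t,\bar x)\ge\sum_i\beta_iw_i(\bar x_i)-\Psi(\bar t,\bar x)\ge\sup_O\Phi>0 .$$
By Step 3, $\bar t>0$, so the first two inequalities are equalities. Thus $(\bar t,\bar x)$ maximizes $\Phi$, and
$$w_i\le u_i^\varepsilon(\bar t,\cdot),\quad\text{with equality at }\bar x_i. \tag{8}$$
The limit of (7) implies (2), because $\xi^T(D^2Q)\xi=2Q(\xi)\ge0$. So $(\bar t,\bar x,X_1,\dots,X_k)$ is a configuration. It does not depend on $\kappa$.

**Step 5: the equations.** Consider the translate
$$U(s,y)=U_i^n(s+t_n-s_i^n,\;y+x_i^n-y_i^n).$$
By the definition of $U_i^n$,
$$u_i-U\le\varphi(x_i^n-y_i^n)/\varepsilon+n(t_n-s_i^n)^2,$$
with equality at $(s_i^n,y_i^n)$. Together with (3), this also shows that $\|U\|_p<\infty$. For large $n$ we have $0<s_i^n<T$.

Let $\psi_i^n$ be $\beta_i^{-1}\Psi_n$ as a function of $x_i$, with the other variables frozen at $z_n$. Then $U_i^n(t_n,\cdot)-\psi_i^n$ has a global maximum at $x_i^n$, so Lemma 3 applies to $U$. Using also (A5) and $u_i(s_i^n,y_i^n)\ge U_i^n(t_n,x_i^n)$, we get
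$$\partial_tU_i^n(t_n,x_i^n)+G_i^\kappa\big(s_i^n,y_i^n,U_i^n(t_n,x_i^n),D\psi_i^n(x_i^n),X_i^n,\;U_i^n(t_n,\cdot+x_i^n-y_i^n),\;\psi_i^n(\cdot+x_i^n-y_i^n)\big)\le0 .$$

Multiply by $\beta_i$, sum over $i$, and use (7). Let $n\to\infty$ using (A4). Then replace $w_i$ by $u_i^\varepsilon(\bar t,\cdot)$, which does not increase $G_i^\kappa$, by (8) and (A2). Since $y_i\in N_i(\bar x_i)$, the result is
$$\frac{\delta}{(T-\bar t)^2}+\mu\gamma e^{\mu\bar t}\sum_iV(\bar x_i)=\partial_t\Psi(\bar t,\bar x)\le S^\kappa .$$
Apply (R). As $\mu=\bar C$, the terms containing $V$ cancel, leaving
$$\delta/T^2\le\bar C\lambda Q(\bar x)+\bar C\gamma e^{\mu T}+\varrho .$$
Take upper limits as $\kappa\downarrow0$, $\varepsilon\downarrow0$, $\lambda\to\infty$ and $\gamma\downarrow0$, in this order. By (5) we obtain $\delta\le0$, a contradiction. ∎

## 5. HJB equations

Let $p\ge1$. For $\alpha$ in an arbitrary nonempty index set, we are given a Borel measure $m_\alpha$ on $\mathbb R^d$ and coefficients
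$$b_\alpha(t,x),\ j_\alpha(t,x,z)\in\mathbb R^d,\qquad\sigma_\alpha(t,x)\in\mathbb R^{d\times d},\qquad a_\alpha(t,x,z),\ f_\alpha(t,x,r,q,v)\in\mathbb R .$$
From now on $z$ is the jump variable, and $j_\alpha,a_\alpha$ are Borel in $z$. Put
$$\Delta(z)=\begin{cases}\psi(x+j_\alpha)-\psi(x),&|z|\le\kappa,\\ w(x+j_\alpha)-w(x),&|z|>\kappa,\end{cases}$$
$$\mathcal I_\alpha=\int(\Delta-D\psi(x)\cdot j_\alpha)\,dm_\alpha,\qquad\mathcal K_\alpha=\int a_\alpha\Delta\,dm_\alpha,$$
$$G^\kappa=-\sup_\alpha\big\{f_\alpha(t,x,r,\sigma_\alpha^Tq,\mathcal K_\alpha)+b_\alpha\cdot q+\operatorname{tr}(\sigma_\alpha\sigma_\alpha^TX)+\mathcal I_\alpha\big\}.$$
Define $G$ by (A1). Put $\tilde G(t,x,r,q,X,\psi)=-G(t,x,-r,-q,-X,-\psi)$, and define $\tilde G^\kappa$ likewise, negating $w$ too. A *supersolution* is a function whose negative is a subsolution for $\tilde G$.

In the following hypotheses, the constant $L$ and the finite moduli of continuity $\omega,\omega_R$ are independent of $\alpha$. Primes denote evaluation at primed arguments, and $\mathsf d=\omega(|t-t'|)+L|x-x'|$.

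- **(H1)** $\sup_\alpha\int(|z|^2\mathbf 1_{|z|\le1}+|z|^p\mathbf 1_{|z|>1})\,dm_\alpha<\infty$, and
$$\lim_{\kappa\downarrow0}\sup_\alpha\int_{|z|\le\kappa}|z|^2dm_\alpha=0=\lim_{R\to\infty}\sup_\alpha\int_{|z|>R}|z|^pdm_\alpha .$$
- **(H2)** $\sup_\alpha(|b_\alpha|+|\sigma_\alpha|+|f_\alpha|)<\infty$ at each point, and $|b_\alpha-b_\alpha'|+|\sigma_\alpha-\sigma_\alpha'|\le\mathsf d$.
- **(H3)** $|j_\alpha|\le L(1+|x|)|z|$ and $|j_\alpha-j_\alpha'|\le\mathsf d\,|z|$.
- **(H4)** $0\le a_\alpha\le\ell_\alpha(z)$ and $|a_\alpha-a_\alpha'|\le\mathsf d\,\ell_\alpha(z)$, where $\sup_\alpha(\|\ell_\alpha\|_\infty+\int\ell_\alpha^2\,dm_\alpha)<\infty$.
- **(H5)** $f_\alpha$ is nonincreasing in $r$ and nondecreasing in $v$. For $|x|,|x'|,|r|,|r'|\le R$,
$$|f_\alpha-f_\alpha'|\le\omega(|t-t'|)+\omega_R\big(|x-x'|(1+|q|\vee|q'|)\big)+\omega_R(|r-r'|)+L|q-q'|+L|v-v'| .$$

**Theorem 4.** *Under (H1)–(H5), the operators $G$ and $\tilde G$ are admissible. There is a $C^2$ Young function $\Upsilon$ for which they satisfy (R), with the choice (1), $\beta_1=\beta_2=1$ and any $u_1,u_2\in\mathrm{USC}_p$. Consequently, if $\underline u$ is a subsolution, $\overline u$ is a supersolution and $\underline u(0,\cdot)\le\overline u(0,\cdot)$, then $\underline u\le\overline u$ on $(0,T)\times\mathbb R^d$.*

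This recovers Lemma 2.11, Proposition 2.12 (with our Young function) and Corollary 2.13 of [S]. Our hypotheses are those of [S, Assumption 2.10], with two omitted:

- The third part of (B5), which for $p<2$ requires $|j_\alpha|\le C(1+|x|^{p/2})|z|$ for small $z$ and a Lipschitz constant $C|z|^{p/2}$ for large $z$.
- The fourth part of (B6), which requires a Lipschitz constant $C\ell_\alpha(z)^2$ for $a_\alpha$ when $|z|\le1$.

For example, $j(x,z)=xz$ with $m(dz)=|z|^{-1-s}dz$ on $\mathbb R$ is now allowed when $1\le p<s<2$.

Write $\langle x\rangle=1+|x|$. By (H2), $|b_\alpha|+|\sigma_\alpha|\le C\langle x\rangle$. By (H1), (H4) and Cauchy–Schwarz,
$$\sup_\alpha\int|z|\ell_\alpha\,dm_\alpha<\infty,\qquad\lim_{\kappa\downarrow0}\sup_\alpha\int_{|z|\le\kappa}(|z|^2+|z|\ell_\alpha)\,dm_\alpha=0. \tag{9}$$

### 5.1 The Young function

**Lemma 5.** *There is a $C^2$ Young function $\Upsilon$ such that $W(x)=1+\Upsilon(|x|^p)$ is $C^2$ and, with $h$ as in (1),*
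$$\langle x\rangle|DW|+\langle x\rangle^2(|D^2W|+h)\le CW. \tag{10}$$
*Moreover, for every Borel function $j$ with $|j(z)|\le2L\langle x\rangle|z|$,*
$$\int\big|W(x+j)-W(x)-DW(x)\cdot j\big|\,dm_\alpha\le CW(x). \tag{11}$$
*The constant $C$ is independent of $x,\alpha,j$.*

*Proof.* Splitting the integral at $|z|=R$ gives
$$\int_{|z|>1}|z|^p(1-|z|^{-p\epsilon})\,dm_\alpha\le C(1-R^{-p\epsilon})+\int_{|z|>R}|z|^p\,dm_\alpha .$$
By (H1), we can therefore choose $0<\epsilon_n\le2^{-n}$ such that the left side with $\epsilon=\epsilon_n$ is at most $2^{-n}$ for all $\alpha$. Define
$$\Theta(s)=s\Big(1+\sum_{n\ge1}(1-s^{-\epsilon_n})\Big)\quad(s\ge1),\qquad\Upsilon(s)=\Theta\big(\sqrt{1+s^2}\big)-1\quad(s\ge0).$$
The series and its first two derivatives converge locally uniformly, since $\sum\epsilon_n\le1$. By construction, $\Theta(1)=1$, $\Theta(s)/s\to\infty$ and
$$\sup_\alpha\int_{|z|>1}\Theta(|z|^p)\,dm_\alpha<\infty. \tag{12}$$
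Differentiation gives $0<s\Theta'\le2\Theta$ and $0<s^2\Theta''\le\Theta$. So $\Upsilon$ is a Young function. Since $1-ab\le(1-a)+(1-b)$ for $a,b\in[0,1]$, we also have $\Theta(ss')\le\Theta(s)\Theta(s')$.

The function $W$ is $C^2$ because $|x|^{2p}$ is. With $s=|x|^p$, the chain rule gives
$$\Upsilon'(s)\le\frac{2sW}{1+s^2},\qquad\Upsilon''(s)\le\frac{3W}{1+s^2}.$$
As $p\ge1$, (10) follows.

Put $\rho(x)=\sqrt{1+|x|^{2p}}$, so that $W=\Theta(\rho)$. For $0\le\tau\le1$ we have $\rho(x+\tau j)\le C\rho(x)(1\vee|z|^p)$. Submultiplicativity gives
$$W(x+\tau j)\le CW(x)\,\Theta(1\vee|z|^p).$$
If $|z|\le1\wedge\frac1{4L}$, then $\langle x+\tau j\rangle\ge\langle x\rangle/2$. Taylor's formula and (10) then bound the integrand in (11) by $CW(x)|z|^2$. For all other $z$, each of its three terms is at most $CW(x)\Theta(1\vee|z|^p)$ in absolute value. Integrate using (H1) and (12). ∎

### 5.2 Admissibility

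Properties (A1), (A3) and (A5) are immediate. In (A2) we have $D\psi(x)=D\psi'(x)$ and $\Delta\le\Delta'$. So (A2) follows from $a_\alpha\ge0$ and the monotonicity of $f_\alpha$ in $v$.

Fix $\kappa$ and take a sequence as in (A4). Uniformly in $n$ and $\alpha$, the integrands of $\mathcal I_\alpha$ and $\mathcal K_\alpha$ are bounded by $C(|z|^2+|z|\ell_\alpha)$ for $|z|\le\kappa$, and by $C|z|^p$ for $|z|>\kappa$. The same bounds show that $G^\kappa$ is always finite.

By (H1) and (9), the complement of the annulus $\{1/R\le|z|\le R\}$ contributes uniformly little when $R$ is large. The annulus has uniformly bounded mass. On it, the integrands converge uniformly in $(\alpha,z)$, by (H3), (H4) and the local uniform continuity of $w,\psi,D\psi$. So $\mathcal I_\alpha$ and $\mathcal K_\alpha$ converge uniformly in $\alpha$, and (H2) and (H5) give (A4).

All five properties pass from $G$ to $\tilde G$.

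### 5.3 The regularity condition

Fix $\delta,\mu,\gamma$ and consider a configuration for $G_1=G$, $G_2=\tilde G$. Constants $C$ depend only on the data of the equation and on $W$. Constants $C_\gamma$ may also depend on $\delta,\mu,\gamma,u_1,u_2$. Put
$$g=\gamma e^{\mu\bar t},\qquad E=g\big(W(\bar x_1)+W(\bar x_2)\big),\qquad\theta=\sqrt\lambda\,\max\{|y_1-y_2|:y_i\in N_i(\bar x_i)\}.$$
By Step 2, $|\bar x_i|\le C_\gamma$. So the diameter of $N_i(\bar x_i)$, which contains $\bar x_i$, tends to $0$ with $\varepsilon$. By (5), $\lim_{\lambda\to\infty}\limsup_{\varepsilon\downarrow0}\theta=0$. We may therefore assume that $\lambda\ge1$, $\theta\le1$ and $\operatorname{diam}N_i(\bar x_i)\le1$. It suffices to prove
$$\limsup_{\kappa\downarrow0}S^\kappa\le CE+C_\gamma\theta+\omega_R(C_\gamma\theta), \tag{13}$$
with $R$ independent of $\lambda$ and $\varepsilon$. Then (R) holds with $\bar C=2C$.

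Fix $\alpha$ and $y_i\in N_i(\bar x_i)$, and write $b_i,\sigma_i,j_i,a_i$ for the coefficients at $(\bar t,y_i)$. Let $\mathcal I_i,\mathcal K_i$ be the integrals formed there with the translates of $u_i^\varepsilon(\bar t,\cdot)$ and $\psi_i$ that appear in $S^\kappa$. Put $r_i=u_i^\varepsilon(\bar t,\bar x_i)$ and $q_i=D\psi_i(\bar x_i)$. Then $r_1+r_2\ge0$ and
$$q_1=q_0+gDW(\bar x_1),\qquad q_2=-q_0+gDW(\bar x_2),$$
where $q_0=2\lambda(\bar x_1-\bar x_2)$ satisfies $|q_0|\le2\sqrt\lambda\,\theta$.

A difference of suprema is at most the supremum of the differences. So $S^\kappa$ is at most the supremum over $\alpha,y_1,y_2$ of
$$f_\alpha(\bar t,y_1,r_1,\sigma_1^Tq_1,\mathcal K_1)-f_\alpha(\bar t,y_2,-r_2,-\sigma_2^Tq_2,-\mathcal K_2)+\sum_i\big(b_i\cdot q_i+\operatorname{tr}(\sigma_i\sigma_i^TX_i)+\mathcal I_i\big).$$
Let $R=C_\gamma$ bound $|y_i|$ and $|r_i|$, and note that $|y_1-y_2|(1+|\sigma_1^Tq_1|)\le C_\gamma\theta$. Changing one argument at a time, (H5) bounds the difference of the two $f_\alpha$ terms by
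$$\omega_R(C_\gamma\theta)+L|\sigma_1^Tq_1+\sigma_2^Tq_2|+L(\mathcal K_1+\mathcal K_2)^+ .$$

**Local terms.** By (H2) and (10),
$$\Big|\sum_ib_i\cdot q_i\Big|+\Big|\sum_i\sigma_i^Tq_i\Big|\le C|y_1-y_2||q_0|+CE\le C(\theta^2+E).$$
Applying (2) to corresponding columns of $\sigma_1$ and $\sigma_2$ gives, in the Frobenius norm,
$$\sum_i\operatorname{tr}(\sigma_i\sigma_i^TX_i)\le4\lambda|\sigma_1-\sigma_2|^2+g\sum_ih(\bar x_i)|\sigma_i|^2\le C(\theta^2+E).$$

**Jump terms.** By Taylor's formula and (9), the integrals over $|z|\le\kappa$ tend to $0$ with $\kappa$, uniformly in $\alpha,y_1,y_2$.

For $|z|>\kappa$, write $u_i^\varepsilon(\bar t,\cdot)=gW+v_i$. By (9), (10) and (11), the terms involving $gW$ and $gDW$ contribute at most $CE$ to each of $\mathcal I_1+\mathcal I_2$ and $\mathcal K_1+\mathcal K_2$.

It remains to treat the increments $A_i(\xi)=v_i(\bar x_i+\xi)-v_i(\bar x_i)$. Maximality of $(\bar t,\bar x)$ gives
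$$A_1(\xi_1)+A_2(\xi_2)\le q_0\cdot(\xi_1-\xi_2)+\lambda|\xi_1-\xi_2|^2. \tag{14}$$
Also $A_i\le C_\gamma$, because $W$ grows faster than $|x|^p$ and $\bar x_i$ is bounded. Use (14) when $\sqrt\lambda|\xi_1-\xi_2|\le1$, and this upper bound otherwise. We obtain
$$A_1(\xi_1)+A_2(\xi_2)\le C_\gamma\sqrt\lambda\,|\xi_1-\xi_2|\qquad\text{for all }\xi_1,\xi_2. \tag{15}$$
By (H3) and (H4),
$$\sqrt\lambda\,|j_1-j_2|\le L\theta|z|,\qquad\sqrt\lambda\,|a_1-a_2|\le L\theta\ell_\alpha .$$

The remaining integrand of $\mathcal I_1+\mathcal I_2$ is
$$A_1(j_1)+A_2(j_2)-q_0\cdot(j_1-j_2).$$
It is at most $L^2\theta^2|z|^2$ by (14), and at most $C_\gamma\theta|z|$ by (15). Use the first bound for $|z|\le1$ and the second for $|z|>1$. By (H1), its integral is at most $C_\gamma\theta$.

The remaining integrand of $\mathcal K_1+\mathcal K_2$ is $a_1A_1(j_1)+a_2A_2(j_2)$. Where $a_1\ge a_2$, it equals
$$a_2\big(A_1(j_1)+A_2(j_2)\big)+(a_1-a_2)A_1(j_1).$$
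By (15), applied to $(j_1,j_2)$ and to $(j_1,0)$, this is at most $C_\gamma\theta|z|\ell_\alpha$. The case $a_2\ge a_1$ is symmetric. By (9), its integral is at most $C_\gamma\theta$.

These bounds are uniform in $\alpha,y_1,y_2$. Adding them proves (13), and hence (R). The comparison statement is Theorem 1 with $u_1=\underline u$ and $u_2=-\overline u$. This proves Theorem 4. ∎
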